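\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\adeg}{adeg}

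\title[An Erd\H os--Wirsing theorem in every degree]{An Erd\H os--Wirsing theorem in every degree for the equation $a+b=c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a polynomial in completely additive functions of $a$, $b$ and $c$ is $o(\log c)$ on the coprime solutions of $a+b=c$ with $a/c$ in some interval, then it is a polynomial in $\log(a/c)$ and $\log(b/c)$. More generally, we prove a sharp lower bound for the growth of any such polynomial, without hypotheses on its coefficients. The proof constructs solutions whose prime factors are nearly independent to any prescribed order.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}

Let $f\colon\bQ_{>0}\to\bR$ be completely additive, so that $f(xy)=f(x)+f(y)$. The values of $f$ at the primes are arbitrary, but very little regularity with respect to addition forces $f$ to be a multiple of the logarithm. Erd\H os~\cite{Erd46} proved this when $f$ is monotone on the integers or $f(m+1)-f(m)\to0$. Wirsing proved it when these differences are bounded~\cite{Wir70}, and later when they are $o(\log m)$~\cite{Wir81}. The $p$-adic valuations $v_p$ show that the last condition cannot be weakened to $O(\log m)$. See K\'atai~\cite{Kat70} for a version in the mean, and Elliott~\cite{Ell85} for other linear forms.

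These theorems concern expressions that are \emph{linear} in $f$. In this paper we treat expressions of arbitrary degree, evaluated at $x$ and $1-x$ for rational $x$. We determine all those that are bounded on an interval, or that grow more slowly than the logarithmic height (Theorem~\ref{thm: rigidity}). This follows from a lower bound for the growth of an arbitrary expression (Theorem~\ref{thm: growth}), which remains valid with continuous coefficients (Theorem~\ref{thm: coefficients}).

The closest nonlinear result that we know is Tate's computation of $K_2(\bQ)$ \cite[\S11]{Mil71}. It implies that a bi-additive function $B\colon\bQ^\times\times\bQ^\times\to\bR$ satisfying $B(x,1-x)=0$ for all $x\ne0,1$ is zero. We know of no earlier result in degree at least $2$ under a growth condition. The question is a natural extension of that of Erd\H os, but we have not seen it posed in print, and we do not settle its one-variable form; see Remark~\ref{rem: consecutive}.

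Section~\ref{sec: examples} discusses the following special cases:
\begin{itemize}
\item powers of valuations, for which our bounds are attained (Example~\ref{ex: sharp});
\item approximate Steinberg symbols (Example~\ref{ex: Steinberg});
\item entropy and its higher moments (Example~\ref{ex: entropy}).
\end{itemize}

The statements require some notation. Put $G\coloneqq\bQ_{>0}^3$. A function $P\colon G\to\bR$ is a \emph{polynomial function of degree at most $n$} if
\[ P(g)=\sum_{j=0}^nM_j(g,\dots,g), \]
where $M_j\colon G^j\to\bR$ is a homomorphism in each variable. Every polynomial in completely additive functions of $a$, $b$ and $c$ is of this form. So is an infinite sum such as $\sum_{p,q}c_{p,q}v_p(a)v_q(b)$, with arbitrary real $c_{p,q}$. We use the following terms throughout:
\begin{itemize}
\item a \emph{primitive solution} is a triple of coprime positive integers with $a+b=c$;
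\item a \emph{type} is a triple $\Sigma=(S_1,S_2,S_3)$ of disjoint nonempty finite sets of primes, and $S$ denotes their union;
\item $g_\Sigma\colon\bZ^S\to G$ sends $v$ to $\bigl(\prod_{p\in S_i}p^{v(p)}\bigr)_{i=1,2,3}$;
\item $P_\Sigma$ is the real polynomial on $\bR^S$ that extends $P\circ g_\Sigma$;
\item $\lambda_\Sigma\colon\bR^S\to\bR^2$ is the linear surjection with $\lambda_\Sigma(v)=(\log(a/c),\log(b/c))$ whenever $g_\Sigma(v)=(a,b,c)$;
\item $K_\Sigma\coloneqq\ker\lambda_\Sigma$.
\end{itemize}
The \emph{arithmetic degree} $\adeg P$ is the largest degree of the polynomials $y\mapsto P_\Sigma(v+y)$ on $K_\Sigma$, taken over all types $\Sigma$ and all $v\in\bR^S$. Thus it is the degree of $P$ when $\log(a/c)$ and $\log(b/c)$ are regarded as constants. It is at most $n$, and it is $-\infty$ exactly when $P$ vanishes on all triples of pairwise coprime positive integers.

\begin{thmABC}\label{thm: growth}
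Let $P$ be a polynomial function with $d\coloneqq\adeg P\ge0$, and let $J\subseteq(0,1)$ be a nonempty open interval. There is a constant $C>0$ such that for all sufficiently large $X$ some primitive solution with $c\le X$ and $a/c\in J$ satisfies
\[ |P(a,b,c)|\ge C(\log X)^d. \]
\end{thmABC}

\begin{thmABC}\label{thm: rigidity}
For a polynomial function $P$ the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{item: small} $P(a,b,c)=o(\log c)$ on the primitive solutions with $a/c$ in some nonempty open subinterval of $(0,1)$.
\item\label{item: bounded} $P$ is bounded on the primitive solutions with $a/c$ in some such interval.
\item\label{item: log} There is a real polynomial $R$ in two variables such that
\[ P(a,b,c)=R\bigl(\log(a/c),\log(b/c)\bigr) \]
for all pairwise coprime positive integers $a,b,c$.
\end{enumerate}
\end{thmABC}

In particular, \ref{item: log} holds if the function $a/c\mapsto P(a,b,c)$ on $\bQ\cap(0,1)$ is continuous at one point or monotone on one interval.

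We call functions $\phi_1,\dots,\phi_m\colon J\to\bR$ \emph{independent over the logarithms} if an identity $\sum_l\phi_l(x)R_l(\log x,\log(1-x))=0$ on $J$, with real polynomials $R_l$, implies that all $R_l$ are zero.

\begin{thmABC}\label{thm: coefficients}
Let $J\subseteq(0,1)$ be a nonempty open interval, and let $\phi_1,\dots,\phi_m$ be continuous functions on $J$ that are independent over the logarithms. Let $P^{(1)},\dots,P^{(m)}$ be polynomial functions with $d\coloneqq\max_l\adeg P^{(l)}\ge0$. There is a constant $C>0$ such that for all sufficiently large $X$ some primitive solution with $c\le X$ and $a/c\in J$ satisfies
\[ \Bigl|\sum_{l=1}^m\phi_l(a/c)\,P^{(l)}(a,b,c)\Bigr|\ge C(\log X)^d. \]
\end{thmABC}

The difficulty is that $P$ has a free coefficient for every $n$-tuple of primes, and nothing bounds these coefficients. An equidistribution statement that fails for a few tuples is therefore of no direct use. We construct a measure on solutions whose prime factors are equidistributed at \emph{every} tuple of at most $2n$ primes from a suitable set. Section~\ref{sec: general strategy} explains how this is used. Sections~\ref{sec: counting} and~\ref{sec: archimedean} construct the measure, and Section~\ref{sec: lower bound} completes the proofs.

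The solutions that we use are smooth. The comparison between the number of smooth solutions and the number of polynomials in their exponents goes back to Zagier~\cite{Zag91}. Smooth solutions of $a+b=c$ were counted with the circle method by Lagarias--Soundararajan~\cite{LS12}, under the generalised Riemann hypothesis, and by Harper~\cite{Har16}. We need a count that is uniform in coefficients as large as a power of the primes involved. Our treatment of the central arcs follows Montgomery--Vaughan~\cite{MV75} and Liu--Tsang~\cite{LT89}, and rests on Gallagher's work~\cite{Gal70}. For the remaining major arcs we discard the few primes that divide the conductor of a character with a large sum. All results are unconditional.

\begin{rem}[Consecutive integers]\label{rem: consecutive}
The theorems of Erd\H os and Wirsing use only the solutions $(m,1,m+1)$. Our hypothesis concerns the solutions with $a/c$ in an interval, and the proof needs both free variables. We obtain nothing about polynomials of degree at least $2$ in additive functions of $m$ and $m+1$ alone.
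\end{rem}

\begin{rem}[Reduction types]
A type records to which of the points $0$, $1$, $\infty$ the number $a/c$ may reduce modulo each prime of $S$. The spaces $\bR^S$ are real analogues of the components of the depth~$1$ refined Selmer scheme of the thrice-punctured line, in the sense of Betts--Dogra~\cite{BD19}. We do not use this interpretation.
\end{rem}

\section{Examples}
\label{sec: examples}

We write $x=a/c$, so that $1-x=b/c$ for a primitive solution.

\begin{example}[Powers of valuations]\label{ex: sharp}
The function $v_2(a)^d\log^j(a/c)$ has degree $d+j$ and arithmetic degree $d$. It is $O((\log c)^d)$ for $x$ in a compact subinterval of $(0,1)$. Hence the exponent in Theorem~\ref{thm: growth} is optimal, and $o(\log c)$ cannot be replaced by $O(\log c)$ in Theorem~\ref{thm: rigidity}. The function $v_2(a)v_2(b)$ vanishes on all primitive solutions, so the coprimality condition in Theorem~\ref{thm: rigidity}\ref{item: log} is also needed.
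\end{example}

\begin{example}[Approximate Steinberg symbols]\label{ex: Steinberg}
Let $B\colon\bQ^\times\times\bQ^\times\to\bR$ be bi-additive, and suppose that $B(x,1-x)=o(\log c)$ for $x$ in some nonempty open subinterval of $(0,1)$. Then there is a constant $\beta$ such that
\[ B(x,y)=\beta\log|x|\log|y|\qquad(x,y\in\bQ^\times). \]
Indeed, Theorem~\ref{thm: rigidity} gives $B(a/c,b/c)=R(\log(a/c),\log(b/c))$ on pairwise coprime triples. Taking powers of a triple shows that $R$ is a quadratic form. The cases $b=c=1$ and $a=c=1$ show that $R(U,V)=\beta UV$. After subtracting $\beta\log|x|\log|y|$ from $B$, the triples $(p,q,1)$ and $(1,1,p)$ give $B(p,q)=0$ for all primes $p,q$.
\end{example}

\begin{example}[Entropy]\label{ex: entropy}
For a completely additive $f$ and an integer $j\ge1$, put
\[ H_j(x)\coloneqq xf(x)^j+(1-x)f(1-x)^j. \]
If $f=-\log$, then $H_1$ is Shannon's entropy and the other $H_j$ are the higher moments of the information. Suppose that $f$ is not a multiple of the logarithm. Choose $S_1$ to contain primes $p,q$ with $f(p)/\log p\ne f(q)/\log q$. This shows that $f(a/c)^j$ has arithmetic degree $j$.

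The functions $x$ and $1-x$ are independent over the logarithms, because analytic continuation around $0$ and $1$ adds arbitrary elements of $2\pi i\bZ$ to $\log x$ and $\log(1-x)$ separately. By Theorem~\ref{thm: coefficients}, the maximum of $|H_j|$ over the fractions of denominator at most $X$ in any fixed open subinterval of $(0,1)$ is $\gg(\log X)^j$.
\end{example}

\section{General strategy}
\label{sec: general strategy}

Fix $n\ge1$, and let $k=k(n)$ be the integer specified in~\eqref{eq: parameters}. Fix a type $\Sigma$ with $2\in S$ and $\#S_i\ge2$ for all $i$. For $0<\eta<1$ and a large real number $N$, put
\[ I_i\coloneqq(Ne^{(i-1)\eta},Ne^{i\eta}]\qquad(i=1,2,3). \]
We shall choose sets $W_i\subset I_i$ of primes, and probability measures $\mu_i$ with support $W_i$. Let $\mu$ be the product measure on
\[ \cW\coloneqq W_1^k\times W_2^k\times W_3^k. \]
For $\bw\in\cW$, let $u_i(\bw)$ be the product of the $k$ coordinates in $W_i$, and put $u(\bw)\coloneqq(u_1(\bw),u_2(\bw),u_3(\bw))\in G$.

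Let $\cV$ be the space spanned by the real functions on $\cW$ that depend on at most $n$ coordinates. If $P$ has degree at most $n$ and $g\in G$, then multi-additivity shows that $\bw\mapsto P(g\,u(\bw))$ lies in $\cV$.

\begin{defn}
A positive measure $\nu$ on $\cW$ is \emph{nearly independent} if, on each set of at most $2n$ coordinates, the density of its marginal with respect to that of $\mu$ differs from $1$ everywhere by at most $\frac12(3k+1)^{-n}$.
\end{defn}

\begin{lemma}\label{lem: comparison}
If $\nu$ is nearly independent, then every $F\in\cV$ satisfies
\[ \frac12\int F^2\,d\mu\le\int F^2\,d\nu\le2\int F^2\,d\mu. \]
\end{lemma}

\begin{proof}
Split each factor of the tensor product $L^2(\mu)$ into the constants and their orthogonal complement. This gives the Hoeffding decomposition (see~\cite{ES81}) $F=\sum_{\#I\le n}F_I$, where $F_I$ depends only on the coordinates in $I$ and the $F_I$ are orthogonal in $L^2(\mu)$. There are at most $M\coloneqq(3k+1)^n$ terms. The product $F_IF_{I'}$ depends on at most $2n$ coordinates, so
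\[ \Bigl|\int F^2\,d\nu-\int F^2\,d\mu\Bigr|\le\frac1{2M}\sum_{I,I'}\|F_I\|_2\|F_{I'}\|_2\le\frac12\sum_I\|F_I\|_2^2=\frac12\|F\|_2^2. \qedhere \]
\end{proof}

Call a triple $(\alpha_1,\alpha_2,\alpha_3)$ of positive integers \emph{$\delta$-admissible} if the set of prime divisors of $\alpha_i$ is exactly $S_i$ and $\alpha_1\alpha_2\alpha_3\le N^\delta$. Our arithmetic input is the following.

\begin{prop}\label{prop: measure}
Let $J_0\subset(0,1)$ be compact, and let $\eta>0$ be sufficiently small in terms of $n$. There are $\delta>0$ and a finite set $\Gamma$ of positive $S_3$-units, with $|\log\gamma|\le4k\eta$ for $\gamma\in\Gamma$, such that for all large $N$ one can choose the $W_i$ and $\mu_i$ with the following property.

Suppose that $(\alpha_1,\alpha_2,\gamma\alpha_3)$ is $\delta$-admissible for every $\gamma\in\Gamma$, and that for some $x\in J_0$
\[ |\log(\alpha_1/\alpha_3)-\log x|\le\eta,\qquad|\log(\alpha_2/\alpha_3)-\log(1-x)|\le\eta. \]
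Then there is a nearly independent measure supported on the set of $\bw\in\cW$ such that
\begin{equation}\label{eq: twisted equation}
\alpha_1u_1(\bw)+\alpha_2u_2(\bw)=\gamma\alpha_3u_3(\bw)\quad\text{for some }\gamma\in\Gamma.
\end{equation}
\end{prop}

The measure $\mu$ does not depend on the $\alpha_i$. Lemma~\ref{lem: comparison} therefore transfers information from several different equations~\eqref{eq: twisted equation} to a single space $L^2(\mu)$, where we can interpolate in the exponents of the $\alpha_i$. The resulting polynomial depends on $\bw$ in an uncontrolled way, but its leading part along $K_\Sigma$ does not. Since the exponents have size proportional to $\log N$, this leading part has size $(\log N)^d$.

\section{Linear equations in products of primes}
\label{sec: counting}

Put
\begin{equation}\label{eq: parameters}
D\coloneqq2n+1,\quad B\coloneqq3D+3,\quad\ell\coloneqq4B,\quad\sigma\coloneqq\frac1{4\ell+4},\quad k\coloneqq\frac{40B}\sigma,
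\end{equation}
and
\[ \fS\coloneqq\prod_{p\in S}\frac p{p-1}\prod_{p\notin S}\Bigl(1-\frac1{(p-1)^2}\Bigr). \]
This product is positive because $2\in S$.

\begin{prop}\label{prop: count}
Let $0<\eta<1$, $C_0>1$ and $\varepsilon>0$. There is $\delta>0$ such that for all large $N$ one can choose the $W_i$ and $\mu_i$ with the following property.

Let $(\alpha_1,\alpha_2,\alpha_3)$ be $\delta$-admissible, and let $Y$ satisfy $C_0^{-1}\le\alpha_iN^k/Y\le C_0$ for all $i$. Let $k-2n\le k_i\le k$, and let $A_i$ be $\alpha_i$ times a product of $k-k_i$ elements of $W_i$. Let $X_i$ be a product of $k_i$ samples from $\mu_i$, and let $X_i^*$ be a product of $k_i$ uniform samples from $I_i$, all samples being independent. Then
\[ \bigl|Y\cdot\Pr(A_1X_1+A_2X_2=A_3X_3)-\fS\rho\bigr|\le\varepsilon, \]
where $\rho$ is the value at $0$ of the density of $(A_1X_1^*+A_2X_2^*-A_3X_3^*)/Y$.
\end{prop}

In the proof we take $\delta\le1/100$. Implied constants may depend on $n$, $\Sigma$, $\eta$ and $C_0$, but not on $\delta$. The notation $o(1)$ refers to $N\to\infty$ with $\delta$ fixed, and is uniform in the $A_i$ and $Y$. The $A_i$ are pairwise coprime and at most $N^D$. The values of $A_iX_i/Y$ lie in a fixed compact subset of $(0,\infty)$.

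We write $e(z)\coloneqq e^{2\pi iz}$, and $\ff_\chi$ for the conductor of a Dirichlet character $\chi$. The trivial character of conductor $1$ counts as primitive. Put $Q\coloneqq N^B$ and $Q_0\coloneqq N^{3\delta}$.

We first choose the primes. For a primitive character $\chi$ with $\ff_\chi\le Q$, let
\[ T_j(\chi,t)\coloneqq\frac1{|I_j|}\sum_{\substack{w\in I_j\\ w\text{ prime}}}\chi(w)(w/N)^{it}\log w,\qquad\beta(\chi)\coloneqq\sum_{j=1}^3\int_{-Q^2}^{Q^2}|T_j(\chi,t)|^{2\ell}\,dt. \]
Let $\cE$ be the set of these $\chi$ for which $|T_j(\chi,t)|>N^{-\sigma}$ for some $j$ and some $|t|\le Q^2$.

\begin{lemma}\label{lem: large characters}
We have $\sum_\chi\beta(\chi)\le N^{o(1)}$ and, for large $N$, $\#\cE\le N^{1/2}$.
\end{lemma}

\begin{proof}
Gallagher's hybrid large sieve~\cite{Gal70} states that, for $T\ge1$,
\[ \sum_{\substack{\chi\text{ primitive}\\ \ff_\chi\le Q}}\int_{-T}^T\Bigl|\sum_ma_m\chi(m)m^{it}\Bigr|^2dt\ll\sum_m(Q^2T+m)|a_m|^2. \]
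Apply it to $T_j^\ell$ with $T=Q^2$. The coefficients are at most $N^{-\ell+o(1)}$ and are supported on $m\ll N^\ell=Q^2T$. This proves the first assertion. Both $T_j$ and its derivative in $t$ are $O(1)$, so $\beta(\chi)\gg N^{-\sigma(2\ell+1)}$ for $\chi\in\cE$. The second assertion follows because $\sigma(2\ell+1)<1/2$.
\end{proof}

Let $W_i$ be the set of primes in $I_i$ that divide no $\ff_\chi$ with $\chi\in\cE$, and let $\mu_i(w)$ be proportional to $\log w$. An integer at most $Q$ has at most $B$ prime factors exceeding $N$, so only $O(N^{1/2})$ primes have been discarded. By the prime number theorem, $\mu_i(w)=(1+o(1))|I_i|^{-1}\log w$.

Put $(s_1,s_2,s_3)\coloneqq(1,1,-1)$ and $f_i(\xi)\coloneqq\bE\,e(s_i\xi A_iX_i)$. The probability in Proposition~\ref{prop: count} equals $\int_{\bR/\bZ}f_1f_2f_3$. Let $\fM$ be the set of points
\[ \xi=\frac rq+\frac\theta Y,\qquad(r,q)=1,\quad q\le Q,\quad|\theta|\le Q. \]
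These arcs are disjoint, since $2Q^3<Y$. Let $\fM_0\subset\fM$ be the part where $q\le Q_0$ and $|\theta|\le Q_0$.

\begin{lemma}[Minor arcs]\label{lem: minor}
The integral of $|f_1f_2f_3|$ over the complement of $\fM$ is $o(1/Y)$.
\end{lemma}

\begin{proof}
Each value of $X_i$ has probability at most $N^{-k_i+o(1)}$. Parseval's identity therefore gives $\int|f_i|^2\le N^D/Y$. By the Cauchy--Schwarz inequality, it suffices to show that $|f_1(\xi)|>N^{-D-1}$ implies $\xi\in\fM$.

We use Vinogradov's bilinear estimate (see~\cite[Chapter~13]{IK04}). If $(r,q)=1$ and $|\zeta-r/q|\le q^{-2}$, then
\[ \sum_{u\le U}\sum_{v\le V}a_ub_v\,e(\zeta uv)\ll\|a\|_2\|b\|_2\Bigl(\frac{UV}q+U+V+q\Bigr)^{1/2}\log(2qUV). \]
Put $M\coloneqq N^{k_1}$. By Dirichlet's theorem there is a reduced fraction $r/q$ with $q\le MN^{-2D-3}$ and $|\xi A_1-r/q|\le N^{2D+3}/(qM)$. Split the factors of $X_1$ into two groups, each with at least $2D+3$ members. The bilinear estimate gives
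\[ |f_1(\xi)|\le N^{o(1)}\bigl(q^{-1}+N^{-2D-3}\bigr)^{1/2}. \]
If the left side exceeds $N^{-D-1}$, then $q\le N^{2D+3}$. In that case $\xi$ is within $O(N^{2D+3}/Y)$ of $r/(qA_1)$, and $qA_1\le Q$. Hence $\xi\in\fM$.
\end{proof}

\begin{lemma}[Intermediate arcs]\label{lem: intermediate}
The integral of $|f_1f_2f_3|$ over $\fM\setminus\fM_0$ is $o(1/Y)$.
\end{lemma}

\begin{proof}
We claim that on $\fM$
\begin{equation}\label{eq: pointwise}
|f_i(\xi)|\le N^{o(1)}\,\frac{(q,A_i)}q\,(1+|\theta|)^{-1/2}\sum_{\chi\in\cE,\ \ff_\chi\mid q}\ff_\chi^{1/2}\beta(\chi)+O(Q^{-10}).
\end{equation}
Fix a smooth compactly supported function $\psi$ on $(0,\infty)$ that equals $1$ at all possible values of $A_iX_i/Y$. Mellin inversion gives
\[ \psi(z)e(s_i\theta z)=\int_\bR K(t)z^{it}\,dt. \]
The second derivative test gives $K(t)\ll(1+|\theta|)^{-1/2}$. Integration by parts gives $K(t)\ll_j(Q/|t|)^j$ for every $j$. We may therefore restrict to $|t|\le Q^2$, with an error $O(Q^{-10})$.

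Split the expectation defining $f_i$ according to which of the $k_i$ samples divide $q$ and according to the values of those samples. There are $O(1)$ cases. Consider one in which these samples have product $\Delta$. Their joint probability is at most $N^{o(1)}/\Delta$. If there are at least $k/4$ of them, the case contributes $O(Q^{-10})$. Otherwise there remain $k'\ge k/2$ samples, and their product $X'$ is coprime to $q$.

Write $s_irA_i\Delta/q=r'/q'$ in lowest terms, so that $q'\ge q/((q,A_i)\Delta)$. We have
\begin{equation}\label{eq: Gauss expansion}
e(r'X'/q')=\frac1{\varphi(q')}\sum_{\chi'\bmod q'}\tau(\overline{\chi'})\,\chi'(r'X').
\end{equation}
If the primitive character $\chi$ induces $\chi'$, then $|\tau(\overline{\chi'})|\le\ff_\chi^{1/2}$. Summing $\chi'(X')X'^{\,it}$ over the remaining samples gives the $k'$-th power of $\sum_{w\nmid q}\mu_i(w)\chi(w)w^{it}$. This last sum has absolute value at most $2|T_i(\chi,t)|+N^{-1/3}$.

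If $|T_i(\chi,t)|\le N^{-\sigma}$, the $k'$-th power is $O(N^{-\sigma k/2})=O(Q^{-20})$. All such pairs $(\chi,t)$ together contribute $O(Q^{-10})$. For the other pairs we have $\chi\in\cE$, and the power is $O(|T_i(\chi,t)|^{2\ell})$. Finally,
\[ \frac1{\Delta\,\varphi(q')}\le N^{o(1)}\frac{(q,A_i)}q. \]
This proves~\eqref{eq: pointwise}.

Put $A\coloneqq A_1A_2A_3$, so that $\prod_i(q,A_i)=(q,A)$. We multiply the three bounds~\eqref{eq: pointwise}, using $|f_i|\le1$ for the error terms. H\"older's inequality and Lemma~\ref{lem: large characters} give
\[ |f_1f_2f_3|\le N^{o(1)}\,\frac{(q,A)}{q^3}\,(1+|\theta|)^{-3/2}\sum_{\chi\in\cE,\ \ff_\chi\mid q}\ff_\chi^{3/2}\beta(\chi)+O(Q^{-10}). \]
The error term contributes $O(Q^{-7}/Y)$ to the integral. On $\fM\setminus\fM_0$ we have $q>Q_0$ or $|\theta|>Q_0$. In either case the integral of $(1+|\theta|)^{-3/2}$ over the relevant range is $O((q/Q_0)^{1/2})$. Sum over $r$ and write $q=\ff_\chi m$. The main term contributes at most
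\[ \frac{N^{o(1)}}{Y Q_0^{1/2}}\sum_{\chi\in\cE}\beta(\chi)\sum_{m\ge1}\frac{(\ff_\chi m,A)}{m^{3/2}}. \]
By the choice of the $W_i$, we have $(\ff_\chi,A)\le\alpha_1\alpha_2\alpha_3\le N^\delta$. By the divisor bound, $\sum_m(m,A)m^{-3/2}\le N^{o(1)}$. Since $Q_0=N^{3\delta}$, the total is at most $N^{-\delta/2+o(1)}/Y$.
\end{proof}

On the central arcs we use Gallagher's prime number theorem, in the form of \cite[Lemmas~4.1 and~4.3]{MV75}. There are absolute constants $c_1,c_2>0$ such that, for $\exp(\sqrt{\log N'})\le V\le N'^{\,c_1}$,
\begin{equation}\label{eq: Gallagher}
\sum_{\chi\ne\tilde\chi}\ \max_{I\subset(0,N']}\frac{\bigl|\sum_{p\in I}\chi(p)\log p-\one_{\chi=1}\#(I\cap\bZ)\bigr|}{|I|+N'/V}\ll\exp\Bigl(-c_2\frac{\log N'}{\log V}\Bigr).
\end{equation}
Here $\chi$ runs over the primitive characters of conductor at most $V$, and $I$ runs over intervals. The exceptional character $\tilde\chi$, if there is one, is quadratic, and its $L$-function has a zero within $O(1/\log V)$ of $1$. Its conductor therefore tends to infinity with $V$. So does the largest prime factor of that conductor, because its odd part is squarefree and its $2$-part is at most $8$.

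\begin{lemma}[Central arcs]\label{lem: central}
There is an absolute constant $c_3>0$ such that, for sufficiently small $\delta$,
\[ Y\int_{\fM_0}f_1f_2f_3=\fS\rho+O(e^{-c_3/\delta})+o(1). \]
\end{lemma}

\begin{proof}
On $\fM_0$ we have $q<N$, so $X_i$ is coprime to $q$. Apply~\eqref{eq: Gauss expansion} with the modulus $q_i\coloneqq q/(q,A_i)$, and collect terms according to the inducing primitive characters. This gives
\begin{equation}\label{eq: central expansion}
Y\int_{\fM_0}f_1f_2f_3=\sum_{\chi_1,\chi_2,\chi_3}\fS(\chi_1,\chi_2,\chi_3)\int_{-Q_0}^{Q_0}\prod_{i=1}^3F_{i,\chi_i}(\theta)\,d\theta.
\end{equation}
Here the $\chi_i$ are primitive of conductor at most $Q_0$, and
\[ F_{i,\chi}(\theta)\coloneqq\bE\bigl[\chi(X_i)\,e(s_i\theta A_iX_i/Y)\bigr]. \]
The coefficient $\fS(\chi_1,\chi_2,\chi_3)$ is a sum over those $q\le Q_0$ for which $\ff_{\chi_i}\mid q_i$ for all $i$. Its $q$-th term has absolute value at most
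\begin{equation}\label{eq: local term}
\varphi(q)\prod_{i=1}^3\frac{|\tau(\overline{\chi_i}\bmod q_i)|}{\varphi(q_i)}.
\end{equation}

\emph{The coefficients.} We bound the sum of~\eqref{eq: local term} by an Euler product over $p\le Q_0$. The Gauss sum modulo $p^j$ of a character of conductor $p^f$ has absolute value $p^{j/2}$ if $j=f$. It equals $-1$ if $(f,j)=(0,1)$, and it vanishes otherwise. There are three cases.
\begin{itemize}
\item If $p\notin S$ divides none of the conductors, the Euler factor is $1+(p-1)^{-2}$.
\item If $p\notin S$ divides a conductor, at most one exponent $j\ge1$ contributes. The factor is at most $p^{3j/2}/\varphi(p^j)^2\le p^{3/2}/(p-1)^2$, which is less than $1$ for $p\ge5$.
\item If $p\in S$, two of the $q_i$ have the same $p$-part as $q$. At most two exponents $j$ contribute, each at most $p^j/\varphi(p^j)\le2$.
\end{itemize}
Hence $\fS(\chi_1,\chi_2,\chi_3)\ll1$. Moreover, $\fS(\chi_1,\chi_2,\chi_3)\ll p^{-1/2}$ if a prime $p\notin S$ divides one of the conductors.

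If all three characters are trivial, only squarefree $q$ contribute. Each $p\in S$ divides exactly one $A_i$, so
\[ \fS(1,1,1)=\sum_{\substack{q\le Q_0\\ q\text{ squarefree}}}\ \prod_{\substack{p\mid q\\ p\in S}}\frac1{p-1}\prod_{\substack{p\mid q\\ p\notin S}}\frac{-1}{(p-1)^2}=\fS+o(1). \]

\emph{The integrals.} Put $V\coloneqq Q_0^{10}$. Let $h_{i,\chi}$ be the density of the convolution of
\[ \sum_{w\in W_i}\mu_i(w)\chi(w)\,\delta_{\log(w/N)} \]
with the uniform probability measure on $[0,1/V]$. Let $h_i$ be the density of $\log(w/N)$ for $w$ uniform in the real interval $I_i$. These functions have $L^1$-norm at most $1$, and their supports lie in a fixed interval.

Each value of $h_{i,\chi}$ is $V$ times a sum of $\mu_i(w)\chi(w)$ over an interval of length $O(N/V)$. We apply~\eqref{eq: Gallagher} with $N'=e^3N$. The discarded primes change the sum over all characters by at most $Q_0^2VN^{-1/2+o(1)}=o(1)$. We obtain
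\begin{equation}\label{eq: L2 bound}
\sum_{\ff_\chi\le Q_0,\ \chi\ne\tilde\chi}\|h_{i,\chi}-\one_{\chi=1}h_i\|_2\ll e^{-c_3/\delta}+o(1).
\end{equation}
Also $\|h_{i,\tilde\chi}\|_2\le\|h_{i,1}\|_2\ll1$.

For $|\theta|\le Q_0$, the function $F_{i,\chi}$ differs by $O(Q_0/V)$ from the Fourier transform of the image of $h_{i,\chi}^{*k_i}(v)\,dv$ under $v\mapsto s_iA_iN^{k_i}e^v/Y$. The derivative of this map is bounded above and below in absolute value on the support. Young's inequality gives
\[ \|h_{i,\chi}^{*k_i}-\one_{\chi=1}h_i^{*k_i}\|_2\le k\,\|h_{i,\chi}-\one_{\chi=1}h_i\|_2. \]
Put $\Phi_i(\theta)\coloneqq\bE\,e(s_i\theta A_iX_i^*/Y)$. By Plancherel's theorem we can write
\[ F_{i,\chi}=\one_{\chi=1}\Phi_i+E_{i,\chi}+O(Q_0/V),\qquad\|E_{i,\chi}\|_2+\|E_{i,\chi}\|_\infty\ll\|h_{i,\chi}-\one_{\chi=1}h_i\|_2. \]
Integrating over one factor of $X_i^*$ shows that $\Phi_i(\theta)\ll(1+|\theta|)^{-1}$.

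Insert this into~\eqref{eq: central expansion}, and bound the integral of a triple product by two $L^2$-norms and one $L^\infty$-norm. The errors $O(Q_0/V)$ contribute $O(Q_0^8/V)=o(1)$. The triples containing $\tilde\chi$ contribute $o(1)$, because their coefficients are $o(1)$. By~\eqref{eq: L2 bound}, the remaining terms containing some $E_{i,\chi}$ contribute $O(e^{-c_3/\delta})+o(1)$. The only other term is
\[ \fS(1,1,1)\int_{-Q_0}^{Q_0}\Phi_1\Phi_2\Phi_3, \]
and this is $\fS\rho+o(1)$ by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: count}]
Choose $\delta$ so that the term $O(e^{-c_3/\delta})$ in Lemma~\ref{lem: central} is at most $\varepsilon/2$. Then add the estimates of Lemmas~\ref{lem: minor}--\ref{lem: central} and take $N$ large.
\end{proof}

\section{Averaging the real density}
\label{sec: archimedean}

The factor $\fS$ in Proposition~\ref{prop: count} does not depend on the primes that have been fixed, but the factor $\rho$ does. We remove this dependence by varying the third coefficient.

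\begin{proof}[Proof of Proposition~\ref{prop: measure}]
Since $\#S_3\ge2$, there are $S_3$-units $\gamma_0>1$ arbitrarily close to $1$. For such a unit, to be chosen below, put
\[ \Gamma\coloneqq\{\gamma_0^j: j\in\bZ,\ |j|\log\gamma_0\le4k\eta\}. \]
We may assume that $\#\Gamma\cdot\log\gamma_0\le1$. Put $Y\coloneqq\alpha_3N^k$. The triples $(\alpha_1,\alpha_2,\gamma\alpha_3)$ satisfy the size condition of Proposition~\ref{prop: count} with a constant $C_0$ depending only on $J_0$ and $n$. Take $\delta$, $W_i$ and $\mu_i$ from that proposition, for an $\varepsilon$ to be chosen below. Let $\nu$ be the restriction of
\[ \fS^{-1}Y\log\gamma_0\cdot\mu \]
to the set defined by~\eqref{eq: twisted equation}.

Fix the values of at most $2n$ coordinates of $\cW$. Let $A_i$ be $\alpha_i$ times the product of the fixed coordinates in $W_i$. In the notation of Proposition~\ref{prop: count}, put
\[ Z\coloneqq(A_1X_1^*+A_2X_2^*)/Y,\qquad Z'\coloneqq A_3X_3^*/Y. \]
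Then $-\eta\le\log Z\le(2k+1)\eta$ and $2k\eta\le\log Z'\le3k\eta$. Let $p_Z$ be the density of $Z$. It is Lipschitz, with a constant depending only on $n$, $\eta$ and $J_0$. The density of $Z-e^vZ'$ at $0$ is
\[ \rho(v)=\bE\,p_Z(e^vZ'). \]
This function is supported in $|v|\le4k\eta$, and it is Lipschitz with the same dependence of the constant. Substituting $z=e^vZ'$ gives
\[ \int_\bR\rho(v)\,dv=\int_0^\infty p_Z(z)\,\frac{dz}z=1+O(k\eta), \]
with an absolute implied constant.

The equations~\eqref{eq: twisted equation} for different $\gamma$ have disjoint solution sets. By Proposition~\ref{prop: count}, the marginal density of $\nu$ at the fixed coordinates is therefore within $\varepsilon/\fS$ of
\[ \log\gamma_0\sum_{\gamma\in\Gamma}\rho(\log\gamma)=1+O(k\eta)+O_{n,\eta,J_0}(\log\gamma_0). \]
Thus $\nu$ is nearly independent if we choose first $\eta$, and then $\log\gamma_0$ and $\varepsilon$, sufficiently small.
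\end{proof}

\section{The lower bound}
\label{sec: lower bound}

\begin{proof}[Proof of Theorem~\ref{thm: coefficients}]
Let $n\ge1$ bound the degrees of the $P^{(l)}$. Choose a type $\Sigma$ at which the arithmetic degree $d$ is attained. Enlarging the $S_i$ preserves this property, so we may assume that $2\in S$ and $\#S_i\ge2$. Write $\lambda$ and $K$ for $\lambda_\Sigma$ and $K_\Sigma$. Choose a linear section $s\colon\bR^2\to\bR^S$ of $\lambda$, and put $\kappa(x)\coloneqq(\log x,\log(1-x))$.

\emph{A norm.} Let $\cP$ be the space of $m$-tuples $\Pi=(\Pi^{(l)})$ of real polynomials of degree at most $n$ on $K\times\bR^2$. The vectors with all coordinates positive form a nonempty open subset $K^+$ of $K$. Consider the linear forms
\[ \Pi\longmapsto\sum_l\phi_l(x)\,\Pi^{(l)}(y,\kappa(x))\qquad(y\in K^+,\ x\in J). \]
They have no common nonzero zero in $\cP$, because the $\phi_l$ are independent over the logarithms. Since $\cP$ is finite-dimensional, there are finitely many pairs $(y_j,x_j)$, $1\le j\le r$, whose forms $\Lambda_j$ define a norm
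\[ \|\Pi\|^2\coloneqq\sum_{j=1}^r\Lambda_j(\Pi)^2. \]
By continuity, every $(x,y,z)$ sufficiently close to $(x_j,y_j,\kappa(x_j))$ satisfies $x\in J$ and
\begin{equation}\label{eq: continuity}
\Bigl|\sum_l\phi_l(x)\,\Pi^{(l)}(y,z)-\Lambda_j(\Pi)\Bigr|\le\frac{\|\Pi\|}{4\sqrt r}\qquad\text{for all }\Pi\in\cP.
\end{equation}

Apply Proposition~\ref{prop: measure} with $J_0=\{x_1,\dots,x_r\}$ and with $\eta$ small in terms of the data chosen so far. Put $N\coloneqq X^{1/(k+1)}$ and $L\coloneqq c_4\log N$. Here $c_4>0$ is fixed so that $c_4\sum_{p\in S}y_j(p)\log p\le\delta/2$ for every $j$.

For $\bw\in\cW$, the function $v\mapsto P^{(l)}(g_\Sigma(v)u(\bw))$ extends from $\bZ^S$ to a polynomial on $\bR^S$. Substituting $v=Ly+s(z)$ in these polynomials defines an element $\Pi_\bw\in\cP$. Every linear form in $\Pi_\bw$ is a linear combination of values at integral points $v$, with coefficients independent of $\bw$. Hence it lies in $\cV$ as a function of $\bw$.

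\emph{An upper bound for $\|\Pi_\bw\|$ in mean square.} The group $\lambda(\bZ^S)$ is dense in $\bR^2$, because $\#S_1,\#S_2\ge2$. Round $Ly_j$ to an integral vector, whose image under $\lambda$ is then bounded, and add a suitable vector from a fixed finite set. This gives $v_j\in\bZ^S$ with $v_j=Ly_j+O(1)$, such that both coordinates of $\lambda(v_j)-\kappa(x_j)$ are at most $\eta$ in absolute value. The term $O(1)$ is independent of $N$.

For large $N$ the triple $(\alpha_1,\alpha_2,\alpha_3)=g_\Sigma(v_j)$ satisfies the hypotheses of Proposition~\ref{prop: measure}. Let $\nu_j$ be the resulting measure. Each $\bw$ in its support gives a primitive solution
\[ (a,b,c)=(\alpha_1,\alpha_2,\gamma\alpha_3)\cdot u(\bw) \]
with $c\le N^{k+1}=X$ and $a/c=x_j+O(k\eta)$. Write the exponent vector of $(\alpha_1,\alpha_2,\gamma\alpha_3)$ as $Ly+s(z)$. Then $y=y_j+o(1)$ and $z=\kappa(x_j)+O(k\eta)$, and $P^{(l)}(a,b,c)=\Pi^{(l)}_\bw(y,z)$. Thus~\eqref{eq: continuity} applies for small $\eta$ and large $N$.

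Let $\Xi$ be the maximum of $|\sum_l\phi_l(a/c)P^{(l)}(a,b,c)|$ over the primitive solutions with $c\le X$ and $a/c\in J$. We have shown that
\[ |\Lambda_j(\Pi_\bw)|\le\Xi+\frac{\|\Pi_\bw\|}{4\sqrt r} \]
on the support of $\nu_j$. Apply Lemma~\ref{lem: comparison} to the constant function and to each function $\Lambda_{j'}(\Pi_\bw)$. It gives
\[ \int\Lambda_j(\Pi_\bw)^2\,d\mu\le4\int\Bigl(\Xi^2+\frac{\|\Pi_\bw\|^2}{16r}\Bigr)d\nu_j\le8\,\Xi^2+\frac1{2r}\int\|\Pi_\bw\|^2\,d\mu. \]
Summing over $j$, we find
\begin{equation}\label{eq: mean square}
\int\|\Pi_\bw\|^2\,d\mu\le16r\,\Xi^2.
\end{equation}

\emph{A lower bound for $\|\Pi_\bw\|$.} Let $\Theta(y,z)\in\cP$ be the part of $\bigl(P^{(l)}_\Sigma(y+s(z))\bigr)_l$ that is homogeneous of degree $d$ in $y$. It is nonzero by the choice of $\Sigma$.

Let $\Sigma'$ be the type $(S_i\cup W_i)_{i=1,2,3}$. For $\bw\in\cW$, write the exponent vector of $u(\bw)$ as $y_0+s(z_0)$ with $y_0\in K_{\Sigma'}$. Then $z_0=O(k\eta)$, so we may assume that $|z_0|\le1$. We have
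\[ \Pi^{(l)}_\bw(y,z)=P^{(l)}_{\Sigma'}\bigl(Ly+y_0+s(z+z_0)\bigr). \]
By the definition of $d$, each $P^{(l)}_{\Sigma'}$ has degree at most $d$ along $K_{\Sigma'}$. Translation by $y_0$ therefore does not change its part of degree $d$ along $K_{\Sigma'}$. Hence the part of $\Pi_\bw$ of degree $d$ in $y$ is
\[ L^d\,\Theta(y,z+z_0). \]
Taking this part is a fixed linear map on $\cP$. The translates of $\Theta$ with $|z_0|\le1$ form a compact set not containing $0$. It follows that $\|\Pi_\bw\|\gg L^d$, uniformly in $\bw$ and $N$. Together with~\eqref{eq: mean square}, this gives $\Xi\gg L^d\gg(\log X)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: growth}]
Analytic continuation around $0$ and $1$ shows that $\log x$ and $\log(1-x)$ are algebraically independent on $J$. The constant function $1$ is therefore independent over the logarithms, and Theorem~\ref{thm: coefficients} applies with $m=1$.
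\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rigidity}]
Clearly \ref{item: log} implies \ref{item: bounded}, and \ref{item: bounded} implies \ref{item: small}. Assume \ref{item: small}. Theorem~\ref{thm: growth} gives $\adeg P\le0$. Hence for every type $\Sigma$ there is a unique polynomial $R_\Sigma$ with $P_\Sigma=R_\Sigma\circ\lambda_\Sigma$.

By uniqueness, $R_\Sigma$ does not change when the sets $S_i$ are enlarged. Given types $\Sigma$ and $\Sigma'$, choose a type $\Sigma''$ whose primes occur in neither of them. Taking unions componentwise, we get
\[ R_\Sigma=R_{\Sigma\cup\Sigma''}=R_{\Sigma''}=R_{\Sigma'\cup\Sigma''}=R_{\Sigma'}. \]
Every triple of pairwise coprime positive integers lies in the image of some $g_\Sigma$. Thus \ref{item: log} holds with this common polynomial.
\end{proof}

\begin{thebibliography}{Wir81}

\bibitem[BD19]{BD19}
L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

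\bibitem[ES81]{ES81}
B.~Efron and C.~Stein, \emph{The jackknife estimate of variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem[Ell85]{Ell85}
P.~D.~T.~A. Elliott, \emph{Arithmetic functions and integer products}, Springer, 1985.

\bibitem[Erd46]{Erd46}
P.~Erd\H os, \emph{On the distribution function of additive functions}, Ann. of Math. \textbf{47} (1946), 1--20.

\bibitem[Gal70]{Gal70}
P.~X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem[Har16]{Har16}
A.~J. Harper, \emph{Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers}, Compos. Math. \textbf{152} (2016), 1121--1158.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[K\'at70]{Kat70}
I.~K\'atai, \emph{On a problem of P.~Erd\H os}, J. Number Theory \textbf{2} (1970), 1--6.

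\bibitem[LS12]{LS12}
J.~C. Lagarias and K.~Soundararajan, \emph{Counting smooth solutions to the equation $A+B=C$}, Proc. Lond. Math. Soc. \textbf{104} (2012), 770--798.

\bibitem[LT89]{LT89}
M.-C. Liu and K.-M. Tsang, \emph{Small prime solutions of linear equations}, in: Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989, 595--624.

\bibitem[Mil71]{Mil71}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem[MV75]{MV75}
H.~L. Montgomery and R.~C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem[Wir70]{Wir70}
E.~Wirsing, \emph{A characterization of $\log n$ as an additive arithmetic function}, in: Symposia Mathematica IV, Academic Press, 1970, 45--57.

\bibitem[Wir81]{Wir81}
E.~Wirsing, \emph{Additive and completely additive functions with restricted growth}, in: Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 231--280.

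\bibitem[Zag91]{Zag91}
D.~Zagier, \emph{Polylogarithms, Dedekind zeta functions and the algebraic $K$-theory of fields}, in: Arithmetic algebraic geometry (Texel, 1989), Birkh\"auser, 1991, 391--430.

\end{thebibliography}

\end{document}
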